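\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{upgreek}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sL}{{\sf L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponential convergence for a fluid-filled rigid body]
{A direct proof of exponential convergence for a fluid-filled rigid body
with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

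\begin{abstract}
We study the free motion of a rigid body containing a viscous incompressible
fluid that slips with friction along the wall of the cavity. Mazzone, Pr\"uss
and Simonett proved that every Leray--Hopf solution tends exponentially fast to
a permanent rotation, in $H^{2\alpha}_q$ for $\alpha<1$ and $q<6$. We give a
short proof of this theorem, which works for all $q<\infty$. The rate is obtained
by adding one explicit term to the energy, and the regularity is read off from
the energy inequality. The proof needs no linearization, no strong solutions,
and no distinction between mass distributions.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

This note concerns a system $\mathcal S$ made up of a rigid body and a viscous
incompressible fluid which fills a cavity in its interior. The system moves by
inertia alone, and the fluid obeys Navier's slip condition with friction at the
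wall. Zhukovskii \cite{Zh} predicted that viscosity drives a fluid-filled body
to a \emph{permanent rotation}: the fluid comes to rest relative to the solid,
and the two spin uniformly about a central axis of inertia.

For the no-slip condition, convergence of weak solutions was established for
most mass distributions by Disser, Galdi, Mazzone and Zunino \cite{DGMZ}.
Exponential rates are due to Galdi \cite{Ga} in an $L_2$-setting and to Mazzone,
Pr\"uss and Simonett \cite{MPS0} in an $L_q$-setting; see \cite{AM} for a
finite-dimensional analogue. Navier conditions are treated in \cite{MPS}, the
work closest to ours. Its main result, \cite[Theorem 5.3]{MPS}, says that every
Leray--Hopf solution with nonzero angular momentum converges exponentially to an
equilibrium in $H^{2\alpha}_q(\Omega)^3\times\R^3$, for $\alpha\in[0,1)$ and
$q\in(1,6)$.

The proof in \cite{MPS} constructs strong solutions by maximal regularity in
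time-weighted spaces. Weak-strong uniqueness identifies the given solution with
one of these at large times, and its orbit is shown to be relatively compact.
A spectral analysis, carried over from \cite{MPS0}, shows that each nontrivial
equilibrium is normally stable or normally hyperbolic. Convergence then follows
from the generalized principle of linearized stability and its hyperbolic
counterpart. The rates in \cite{Ga,MPS0} also rest on the spectrum of the
linearization.

We prove the same theorem, for all $q\in(1,\infty)$, without any of these steps;
see Theorem~\ref{th:main}. The argument is based on two observations.

First, the energy dissipates only the relative velocity of the fluid, but a
finite-dimensional correction makes it dissipate the wobbling of the body as
well. The corrected dissipation controls the distance from the corrected energy
to the set of equilibrium energies. This set has at most three elements, and
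exponential decay follows. Second, the usual small-data $H^1$-estimate can be
carried out on the weak solution itself, after subtracting from the energy
inequality the energy identity for a smoothed velocity. Three applications of
Duhamel's formula then complete the proof. Apart from classical inequalities, we
quote only linear facts about the Helmholtz projection and the Stokes operator.
No result of \cite{MPS} is used.

Several of the ideas have a history. Perturbing the energy by a cross term and
combining it with an inequality of \L ojasiewicz type is the method of Haraux and
Jendoubi \cite{HJ} for damped gradient systems; see also \cite{BBJ}, and
\cite{Vi} for the related technique of hypocoercivity. The tensor $\II_e$ in
Section~\ref{se:energy} goes back to Zhukovskii's equivalent body \cite{Zh}.
That Navier conditions allow one to gain time regularity for the solid by an
added-mass computation was shown, for an immersed body, by Planas and Sueur
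\cite{PS}. Eventual regularity of weak solutions is due to Leray \cite{Le}, and
Yosida smoothing is a standard tool for them, see \cite{So}.

The note is arranged as follows. The rest of this section contains the
equations and the linear facts we need. Section~\ref{se:energy} introduces weak
solutions and the corrected energy, and shows that the dissipation decays
exponentially. Section~\ref{se:regularity} converts this into decay in $H^1_2$.
The main theorem is stated and proved in Section~\ref{se:long-time}.

\medskip
In a frame attached to the body, centered at the center of mass of $\mathcal S$
and aligned with its principal axes, the equations of motion are
\begin{equation}\label{problem}
\begin{aligned}
\partial_t v+v\cdot\nabla v+(\dot\sa-\dot\omega)\times x+2(\sa-\omega)\times v
 &=\upnu\Delta v-\nabla p &&\text{in }\Omega\times\R_+,\\
\operatorname{div}v&=0 &&\text{in }\Omega\times\R_+,\\
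(v|n)=0,\qquad 2\upnu P_\Gamma(D(v)n)+\zeta v&=0 &&\text{on }\Gamma\times\R_+,\\
\II\dot\sa+(\sa-\omega)\times\II\sa&=0 &&\text{in }\R_+,
\end{aligned}
\end{equation}
with $(v(0),\sa(0))=(v_0,\sa_0)$ and
\[
\omega:=\II^{-1}\int_\Omega x\times v\,dx .
\]
The cavity $\Omega\subset\R^3$ is a bounded domain with $C^3$-boundary $\Gamma$
and outer normal $n$, and $P_\Gamma=I-n\otimes n$. The fluid has density one,
relative velocity $v$, pressure $p$ and strain
$D(v)=\frac12(\nabla v+\nabla v^T)$. The viscosity $\upnu$ and the friction
coefficient $\zeta$ are positive. The vector $\II\sa$ is the total angular
momentum, and $\II=\operatorname{diag}[\lambda_1,\lambda_2,\lambda_3]$ is the
inertia tensor of the whole system. Since $\II$ includes the positive definite
contribution of the solid,
\begin{equation}\label{inertia}
(\II\xi|\xi)>\int_\Omega|\xi\times x|^2\,dx,\qquad \xi\in\R^3\setminus\{0\}.
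\end{equation}

We write $(\cdot|\cdot)$ for the Euclidean inner product, $(\cdot|\cdot)_\Omega$
and $(\cdot|\cdot)_\Gamma$ for its integrals, and $|\cdot|_q$ for the norm of
$L_q(\Omega)$. The Bessel potential spaces are denoted by $H^s_q(\Omega)$. Let
$L_{q,\sigma}(\Omega)$ be the space of divergence-free $L_q$-fields with zero
normal trace, and let $\PP$ be the Helmholtz projection onto it. Put
\[
V:=H^1_2(\Omega)^3\cap L_{2,\sigma}(\Omega),\qquad
b(u,\phi):=2\upnu(D(u)|D(\phi))_\Omega+\zeta(u|\phi)_\Gamma,
\]
and $\|u\|^2:=b(u,u)$. The following facts are standard; here $1<q<\infty$.

\begin{enumerate}
\setlength\itemsep{1mm}
\item[{\bf (A)}] On $V$, the norm $\|\cdot\|$ is equivalent to the $H^1_2$-norm
(Korn's inequality with a boundary term, see \cite{SS}). Moreover,
$(u\cdot\nabla\phi|\phi)_\Omega=0$ for $u,\phi\in V$.

\item[{\bf (B)}] $\PP$ is bounded on $L_q(\Omega)^3$ and on $H^1_q(\Omega)^3$
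($L_q$-regularity for the Neumann problem). Divergence-free
$C_c^\infty$-fields are dense in $L_{q,\sigma}(\Omega)$.

\item[{\bf (C)}] Let $A_q=-\upnu\PP\Delta$ be the Stokes operator in
$L_{q,\sigma}(\Omega)$, defined on the solenoidal $H^2_q$-fields that satisfy
\eqref{problem}$_3$. Then $A_q$ is invertible and $-A_q$ generates an analytic
semigroup, see \cite{ShSh} or \cite[Theorem 4.1]{PW}. In particular,
$|u|_{H^2_q}\le C|A_qu|_q$, and interpolation between $L_q$ and $H^2_q$ gives
\begin{equation}\label{smoothing}
|e^{-\tau A_q}u|_{H^{2\alpha}_q}\le C\tau^{-\alpha}|u|_q,
\qquad \tau\in(0,1],\quad \alpha\in[0,1].
\end{equation}
\end{enumerate}

For $q\ge3/2$ we have $H^2_q\subset H^1_2$, and integration by parts shows that
\begin{equation}\label{green}
(A_qu|\phi)_\Omega=b(u,\phi),\qquad u\in{\sf D}(A_q),\quad\phi\in V.
\end{equation}
Thus $A:=A_2$ is the self-adjoint operator associated with the form $b$ on $V$.
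It has an orthonormal basis of eigenfunctions $\varphi_k$, with eigenvalues
$\Lambda_k>0$, and their span is dense in $V$. A field
$u\in L_{2,\sigma}(\Omega)$ lies in $V$ if and only if
$\sum_k\Lambda_k(u|\varphi_k)_\Omega^2$ is finite, and then this sum equals
$\|u\|^2$.

\section{Energy and equilibria}\label{se:energy}

\subsection{Weak solutions}
The energy of the system is
\[
\sE:=\tfrac12\big[\,|v|_2^2-(\II\omega|\omega)+(\II\sa|\sa)\big].
\]
We use the notion of solution of \cite[Definition 4.3]{MPS}. It is shown in
\cite[Theorem 4.4]{MPS} that such solutions exist for all
$(v_0,\sa_0)\in L_{2,\sigma}(\Omega)\times\R^3$.

\begin{defi}\label{def:weak}
A pair $(v,\sa)$ is a \emph{Leray--Hopf solution} of \eqref{problem} if the
following holds.
\begin{enumerate}
\setlength\itemsep{1mm}
\item[(i)] The map $v:[0,\infty)\to L_{2,\sigma}(\Omega)$ is bounded and weakly
continuous, and $v\in L_{2,loc}([0,\infty);V)$.
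\item[(ii)] The function $\sa\in C([0,\infty);\R^3)\cap C^1((0,\infty);\R^3)$
satisfies \eqref{problem}$_4$.
\item[(iii)] For all $\phi\in V$ and $t>0$,
\begin{equation}\label{weak}
\begin{split}
&\big(v+(\sa-\omega)\times x\,\big|\,\phi\big)_\Omega\Big|_0^t\\
&\qquad=-\int_0^t\big[b(v,\phi)
 +(v\cdot\nabla v+2(\sa-\omega)\times v\,|\,\phi)_\Omega\big]\,d\tau .
\end{split}
\end{equation}
\item[(iv)] There is a set $\cT\subset[0,\infty)$ of full measure, with
$0\in\cT$, such that
\begin{equation}\label{energy-ineq}
\sE(t)+\int_s^t\|v\|^2\,d\tau\le\sE(s),\qquad s\in\cT,\quad t\ge s.
\end{equation}
\end{enumerate}
\end{defi}

From now on a Leray--Hopf solution $(v,\sa)$ is fixed, and positive constants
$c,C$ may depend on it. We set $\|v(t)\|=\infty$ if $v(t)\notin V$. Multiplying
\eqref{problem}$_4$ by $\II\sa$ gives
\[
|\II\sa(t)|=m:=|\II\sa_0|,\qquad t\ge0.
\]
Hence $\sa$ is bounded. So is $\omega$, because $|\omega|\le C|v|_2$.

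\subsection{The motion of the body}
Let
\[
g(\xi):=\II^{-1}(\II\xi\times\xi),\qquad h:=\big(\|v\|^2+|g(\sa)|^2\big)^{1/2}.
\]
Thus $g$ is the vector field of Euler's equations for a free rigid body, and its
nontrivial zeros are the eigenvectors of $\II$. For $\xi\in\R^3$ let
$\psi_\xi:=\PP(\xi\times x)$, and define symmetric matrices $\JJ$ and $\II_e$ by
\[
(\JJ\xi|\xi'):=(\psi_\xi|\psi_{\xi'})_\Omega=(\xi\times x|\psi_{\xi'})_\Omega,
\qquad \II_e:=\II-\JJ .
\]
Both are positive definite. Indeed, if $\psi_\xi=0$, then $\xi\times x$ is a
gradient, so its curl $2\xi$ vanishes. The claim for $\II_e$ follows from
\eqref{inertia} and $|\psi_\xi|_2\le|\xi\times x|_2$.

\begin{lemma}\label{lem:body}
The function $\omega$ is locally absolutely continuous, and almost everywhere
\begin{equation}\label{body}
|\dot\sa-g(\sa)|+|\II_e\dot\omega+\JJ g(\sa)|\le C\|v\|.
\end{equation}
In particular, $|\dot\sa|+|\dot\omega|\le Ch$.
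\end{lemma}

\begin{proof}
By \eqref{problem}$_4$, the difference
$\dot\sa-g(\sa)=\II^{-1}(\omega\times\II\sa)$ is bounded by $C\|v\|$.
By (B), $\psi_\xi$ lies in $V$ and in $H^1_4\subset L_\infty$, so we may take
$\phi=\psi_\xi$ in \eqref{weak}. Since
$(v|\psi_\xi)_\Omega=(v|\xi\times x)_\Omega=(\II\omega|\xi)$, we have
\[
\big(v+(\sa-\omega)\times x\,\big|\,\psi_\xi\big)_\Omega
=(\II_e\omega+\JJ\sa\,|\,\xi).
\]
For $|\xi|=1$ the integrand in \eqref{weak} is bounded by
\[
C\big(\|v\|+|v|_2|\nabla v|_2+|\sa-\omega|\,|v|_2\big)\le C\|v\|.
\]
Therefore $\II_e\omega+\JJ\sa$ is locally absolutely continuous, with derivative
bounded by $C\|v\|$. As $\II_e$ is invertible, the lemma follows.
\end{proof}

\subsection{Equilibria}
A permanent rotation $(0,\xi)$ with $|\II\xi|=m$ has its energy in the finite set
\[
\Sigma:=\{m^2/(2\lambda_j):\ j=1,2,3\}.
\]
The next lemma is a quantitative form of this remark.

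\begin{lemma}\label{lem:loj}
For all $\xi\in\R^3$ with $|\II\xi|=m$,
\[
\dist\big(\tfrac12(\II\xi|\xi),\Sigma\big)\le C|g(\xi)|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. Choose $j$ with $|\xi_j|$ maximal, so that
$|\xi_j|\ge c>0$. For $i\ne j$, the number $(\lambda_j-\lambda_i)\xi_i\xi_j$ is,
up to sign, a component of $\II\xi\times\xi$. Hence $|\xi_i|\le C|g(\xi)|$
whenever $\lambda_i\ne\lambda_j$. Only these indices contribute to
\[
(\II\xi|\xi)-\frac{m^2}{\lambda_j}
=\sum_{i=1}^3\frac{\lambda_i}{\lambda_j}(\lambda_j-\lambda_i)\,\xi_i^2 .
\qedhere
\]
\end{proof}

\subsection{Decay of the dissipation}
We can now obtain the exponential rate.

\begin{proposition}\label{pro:decay}
There is $\delta>0$ such that
\begin{equation}\label{Y}
Y(t):=\int_t^\infty h^2\,d\tau\le Ce^{-2\delta t},\qquad t\ge0.
\end{equation}
Moreover, there is $\bar\sa\in\R^3$ with $|\II\bar\sa|=m$ and $g(\bar\sa)=0$
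such that
\begin{equation}\label{a-conv}
|\sa(t)-\bar\sa|+|g(\sa(t))|\le Ce^{-\delta t},\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:body}, the positivity of $\JJ$ and Young's inequality,
\begin{align*}
\frac{d}{dt}(\II_e\omega|g(\sa))
&=(\II_e\dot\omega|g(\sa))+(\II_e\omega|g'(\sa)\dot\sa)\\
&\le-(\JJ g(\sa)|g(\sa))+C\|v\|\,h
\le-c_1|g(\sa)|^2+C_1\|v\|^2 .
\end{align*}
Define the corrected energy
\[
\sL:=\sE+\frac1{2C_1}(\II_e\omega|g(\sa)).
\]
The last estimate and \eqref{energy-ineq} yield
\begin{equation}\label{L1}
\sL(t)+c\int_s^th^2\,d\tau\le\sL(s),\qquad s\in\cT,\quad t\ge s.
\end{equation}
On the other hand, $|\sL-\frac12(\II\sa|\sa)|\le Ch^2$, so Lemma~\ref{lem:loj}
gives
\begin{equation}\label{L2}
\dist(\sL,\Sigma)\le Ch^2 .
\end{equation}

Since $\sL$ is bounded, \eqref{L1} shows that $h\in L_2(\R_+)$ and that $\sL(s)$
decreases to a limit $\sL_\infty$ as $s\to\infty$ in $\cT$. Along some sequence
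$s_n\to\infty$ in $\cT$ we have $h(s_n)\to0$, so $\sL_\infty\in\Sigma$ by
\eqref{L2}. Because $\Sigma$ is finite, $\sL_\infty$ is the point of $\Sigma$
nearest to $\sL(s)$ for all large $s\in\cT$. Letting $t\to\infty$ in $\cT$ in
\eqref{L1}, we obtain for almost all large $s$
\[
cY(s)\le\sL(s)-\sL_\infty=\dist(\sL(s),\Sigma)\le Ch(s)^2=-C\dot Y(s).
\]
As $Y$ is bounded and absolutely continuous, this proves \eqref{Y}.

From $|\dot\sa|\le Ch$ and the Cauchy--Schwarz inequality on unit intervals,
\[
\int_t^\infty|\dot\sa|\,d\tau\le C\sum_{k\ge0}Y(t+k)^{1/2}\le Ce^{-\delta t}.
\]
Hence $\sa(t)$ converges at this rate to some $\bar\sa$, and $|\II\bar\sa|=m$.
Since $g(\sa)\in L_2(\R_+)$, we have $g(\bar\sa)=0$. Thus
$|g(\sa)|\le C|\sa-\bar\sa|$, and \eqref{a-conv} follows.
\end{proof}

\section{Eventual regularity of weak solutions}\label{se:regularity}

Lemma~\ref{lem:body} lets us regard $v$ as a solution of the ordinary
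Navier--Stokes equations with the force
\[
f:=-(\dot\sa-\dot\omega)\times x-2(\sa-\omega)\times v,
\]
which satisfies, for almost all $t$,
\begin{equation}\label{f}
|f|_q\le C(h+|v|_q),\qquad\text{and in particular}\quad |f|_2\le Ch.
\end{equation}
Indeed, \eqref{weak} and the bound
$|(v\cdot\nabla v|\phi)_\Omega|\le C\|v\|^2\|\phi\|$ show that $v$ is locally
absolutely continuous with values in the dual space $V'$, and that
\begin{equation}\label{NS}
\langle\dot v,\phi\rangle=-b(v,\phi)+(f-v\cdot\nabla v\,|\,\phi)_\Omega,
\qquad\phi\in V.
\end{equation}
Furthermore, $(\II\dot\sa|\sa-\omega)=0$ by \eqref{problem}$_4$, so that
\[
\frac12\frac{d}{dt}\big[(\II\sa|\sa)-(\II\omega|\omega)\big]
=(\dot\sa-\dot\omega\,|\,\II\omega)
=((\dot\sa-\dot\omega)\times x\,|\,v)_\Omega=-(f|v)_\Omega .
\]
Recalling that $(v\cdot\nabla v|v)_\Omega=0$, we can rewrite \eqref{energy-ineq}
as
\begin{equation}\label{NS-energy}
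|v(t)|_2^2\le|v(s)|_2^2
+2\int_s^t\big[-b(v,v)+(f-v\cdot\nabla v\,|\,v)_\Omega\big]\,d\tau,
\end{equation}
for $s\in\cT$ and $t\ge s$.

The usual $H^1$-estimate is obtained by testing with $Av$, which is not allowed
for a weak solution. The point of the next proof is that \eqref{NS-energy}
does allow us to test with $A(I+\eps A)^{-1}v$, at the cost of an inequality
which has the right sign.

\begin{lemma}\label{lem:small}
There is $\eta=\eta(\Omega,\upnu,\zeta)>0$ with the following property. If
$s\in\cT$ and
\[
\rho:=\|v(s)\|^2+\int_s^\infty|f|_2^2\,d\tau<\eta,
\]
then $v(t)\in V$ and $\|v(t)\|^2\le\rho$ for every $t\ge s$.
\end{lemma}

\begin{proof}
For $\eps>0$ put $w:=(I+\eps A)^{-1}v$ and $z:=Aw$, so that $v=w+\eps z$. Note
that $z(t)\in V$ whenever $v(t)\in V$. Let
\[
\Phi:=(v|z)_\Omega=\|w\|^2+\eps|z|_2^2,\qquad
\Psi:=b(v,z)=|z|_2^2+\eps\|z\|^2 .
\]
In terms of the eigenfunctions,
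\begin{equation}\label{Phi}
\Phi=\sum_k\frac{\Lambda_k}{1+\eps\Lambda_k}(v|\varphi_k)_\Omega^2,\qquad
\Psi=\sum_k\frac{\Lambda_k^2}{1+\eps\Lambda_k}(v|\varphi_k)_\Omega^2 .
\end{equation}
Thus $\Phi\le\eps^{-1}|v|_2^2$ is bounded, $\Psi\le\eps^{-1}\|v\|^2$ is
integrable, and $\Phi(s)\le\|v(s)\|^2$.

The operator $(I+\eps A)^{-1}$ extends to a bounded symmetric map from $V'$ to
$V$. Hence $(v|w)_\Omega$ is locally absolutely continuous with derivative
$2\langle\dot v,w\rangle$. By \eqref{NS},
\[
(v|w)_\Omega(t)=(v|w)_\Omega(s)
+2\int_s^t\big[-b(v,w)+(f-v\cdot\nabla v\,|\,w)_\Omega\big]\,d\tau .
\]
We subtract this identity from \eqref{NS-energy}, use $v-w=\eps z$, and divide
by $\eps$. The result is
\begin{equation}\label{Phi-ineq}
\Phi(t)\le\Phi(s)
+2\int_s^t\big[-\Psi+(f-v\cdot\nabla v\,|\,z)_\Omega\big]\,d\tau,
\qquad t\ge s.
\end{equation}

Since $(v\cdot\nabla z|z)_\Omega=0$, we have
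\[
(v\cdot\nabla v|z)_\Omega=(v\cdot\nabla w|z)_\Omega
=(w\cdot\nabla w|z)_\Omega+\eps(z\cdot\nabla w|z)_\Omega .
\]
Sobolev's inequality and $|w|_{H^2_2}\le C|z|_2$ therefore give
\[
|(v\cdot\nabla v|z)_\Omega|
\le|w|_6|\nabla w|_3|z|_2+\eps|\nabla w|_2|z|_4^2
\le C_0\|w\|\,\Psi\le C_0\Phi^{1/2}\Psi,
\]
where $C_0$ depends only on $\Omega,\upnu,\zeta$. Also
$2(f|z)_\Omega\le|f|_2^2+\Psi$. Thus \eqref{Phi-ineq} implies
\[
\Phi(t)\le R(t):=\|v(s)\|^2
+\int_s^t\big[(2C_0\Phi^{1/2}-1)\Psi+|f|_2^2\big]\,d\tau,\qquad t\ge s.
\]

Let $\eta:=(2C_0)^{-2}$. The function $R$ is continuous and $R(s)<\eta$. As long
as $R\le\eta$ on $[s,t]$, the first term of the integrand is nonpositive, and so
$R(t)\le\rho<\eta$. Hence $R$ never reaches $\eta$, and
$\Phi(t)\le R(t)\le\rho$ for all $t\ge s$. Now let $\eps\to0$ in \eqref{Phi} and
use monotone convergence.
\end{proof}

\begin{proposition}\label{pro:H1}
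There is $t_0>0$ such that $v(t)\in V$ and $h(t)\le Ce^{-\delta t}$ for every
$t\ge t_0$.
\end{proposition}

\begin{proof}
Given $t\ge1$, choose $s\in\cT\cap(t-1,t)$ with
$\|v(s)\|^2\le\int_{t-1}^t\|v\|^2\,d\tau$. By \eqref{f} and \eqref{Y}, the number
$\rho$ of Lemma~\ref{lem:small} satisfies
$\rho\le CY(t-1)\le Ce^{-2\delta t}$. For large $t$ this is less than $\eta$, and
the lemma gives $\|v(t)\|^2\le Ce^{-2\delta t}$. The bound for $g(\sa)$ is in
\eqref{a-conv}.
\end{proof}

\section{Long-time behavior}\label{se:long-time}

It remains to improve the topology. We say that a function $u$ \emph{decays in
$X$ from $T$ on} if $u(t)\in X$ and $|u(t)|_X\le Ce^{-\delta t}$ for all
$t\ge T$. Here $\delta$ is always the exponent of Proposition~\ref{pro:decay}.

\begin{lemma}\label{lem:step}
Let $q\in[3/2,\infty)$ and $T\ge t_0$. If $v$ and $v\cdot\nabla v$ decay in $L_q$
from $T$ on, then $v$ decays in $H^{2\alpha}_q$ from $T+1$ on, for every
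$\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
Let $F:=\PP(f-v\cdot\nabla v)$. By \eqref{f} and Proposition~\ref{pro:H1}, we
have $|F(t)|_q\le Ce^{-\delta t}$ for almost all $t\ge T$. We claim that
\begin{equation}\label{duhamel}
v(t)=e^{-A_q}v(t-1)+\int_0^1e^{-\tau A_q}F(t-\tau)\,d\tau,\qquad t\ge T+1.
\end{equation}
Indeed, \eqref{NS} and \eqref{green} give, for $u\in L_{q,\sigma}(\Omega)$,
\[
\frac{d}{dt}(v|\varphi_k)_\Omega+\Lambda_k(v|\varphi_k)_\Omega
=(F|\varphi_k)_\Omega,\qquad
(e^{-\tau A_q}u|\varphi_k)_\Omega=e^{-\tau\Lambda_k}(u|\varphi_k)_\Omega .
\]
So the difference of the two sides of \eqref{duhamel} is an element of
$L_{3/2,\sigma}(\Omega)$ that annihilates every $\varphi_k$. The span of the
$\varphi_k$ is dense in $V$, hence in $L_{3,\sigma}(\Omega)$, and the difference
vanishes. The assertion follows from \eqref{duhamel} and \eqref{smoothing},
because $\tau^{-\alpha}$ is integrable on $(0,1)$.
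\end{proof}

We arrive at the main theorem. Its restriction to $q<6$ and $\sa_0\ne0$ is
\cite[Theorem 5.3]{MPS}.

\begin{theorem}\label{th:main}
Let $(v,\sa)$ be any Leray--Hopf solution of \eqref{problem} with initial value
$(v_0,\sa_0)\in L_{2,\sigma}(\Omega)\times\R^3$. Then there are
$\bar\sa\in\R^3$ and $\delta,t_1>0$ such that
\[
|\II\bar\sa|=|\II\sa_0|,\qquad \bar\sa\times\II\bar\sa=0,
\]
and, for every $\alpha\in[0,1)$ and $q\in(1,\infty)$,
\[
|v(t)|_{H^{2\alpha}_q(\Omega)}+|\sa(t)-\bar\sa|\le C_{\alpha,q}\,e^{-\delta t},
\qquad t\ge t_1 .
\]
\end{theorem}

\begin{proof}
The statements about $\sa$ are contained in Proposition~\ref{pro:decay}. For $v$
we apply Lemma~\ref{lem:step} three times.

By Proposition~\ref{pro:H1}, $v$ decays in $H^1_2$ from $t_0$ on, and
$|v\cdot\nabla v|_{3/2}\le|v|_6|\nabla v|_2$. Hence $v$ decays in
$H^{2\alpha}_{3/2}$ from $t_0+1$ on, for all $\alpha<1$. By Sobolev embedding, it
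decays in $H^1_r$ for all $r\in[2,3)$.

Next, for such $r$ and $1/q=2/r-1/3$,
\[
|v\cdot\nabla v|_q\le|v|_{3r/(3-r)}|\nabla v|_r\le C|v|_{H^1_r}^2 .
\]
These exponents $q$ fill the interval $[3/2,3)$. Hence $v$ decays in
$H^{2\alpha}_q$ from $t_0+2$ on, for all $\alpha<1$ and $q\in[3/2,3)$. Taking
$\alpha$ close to $1$ and $q$ close to $3$, we see that it decays in $H^1_r$ for
all $r<\infty$.

Finally, for $q>3$ we have
$|v\cdot\nabla v|_q\le|v|_\infty|\nabla v|_q\le C|v|_{H^1_q}^2$. Hence $v$ decays
in $H^{2\alpha}_q$ from $t_1:=t_0+3$ on, for all $\alpha<1$ and $q>3$. Smaller
values of $q$ are covered because $\Omega$ is bounded.
\end{proof}

\begin{remarks}
{\bf (a)} The limit may be a stable or an unstable rotation, and the moments of
inertia may coincide in any pattern. The proof does not need to tell these cases
apart, since Proposition~\ref{pro:decay} uses only that $\Sigma$ is finite. The
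numbers $\delta$ and $t_1$ depend on the solution, but not on $\alpha$ or $q$.
The separate results of \cite{MPS} on critical spaces and on the stability of
individual equilibria are neither needed nor reproved here.

\smallskip\noindent
{\bf (b)} The slip condition is used in Lemma~\ref{lem:body}, where the test
fields $\psi_\xi$ need not vanish on $\Gamma$. The proof as written therefore
does not cover the no-slip problem of \cite{Ga,MPS0}.
\end{remarks}

\end{document}
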